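\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Dimension drop on flat AD-regular sets]
{A barrier proof of the dimension drop for harmonic measure on flat AD-regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the following theorem of Tolsa: if a compact subset of a hyperplane of $\R^{n+1}$ is $s$-AD regular, with $n-\frac12\leq s<n$, then harmonic measure in its complement is carried by a set of dimension less than $s$. One explicit barrier handles all dimensions, the endpoint $s=n-\frac12$, the known range of exponents just below it, and subsets of $C^1$ manifolds.
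\end{abstract}

\maketitle

\section{Introduction}

How small a set can carry harmonic measure is a central question of geometric potential theory. For a domain $\Omega\subset\R^{n+1}$, the harmonic measures $\omega^p$, $p\in\Omega$, all have the same null sets. So the number
$$\dim\omega=\inf\{\dim_H G:\ G \text{ Borel},\ \omega^p(\R^{n+1}\setminus G)=0\}$$
depends only on $\Omega$. In the plane it equals $1$ for simply connected domains, by Makarov's theorem \cite{Makarov}, and it never exceeds $1$, by the theorem of Jones and Wolff \cite{JW}. For $n\geq2$, Bourgain \cite{Bourgain} bounded it away from $n+1$, and Wolff \cite{Wolff} found that it can exceed $n$.

On fractal boundaries one often has a \emph{dimension drop}, that is, $\dim\omega<\dim_H\partial\Omega$. For various classes of Cantor sets this is due to Carleson \cite{Carleson}, Volberg \cite{Volberg}, and Batakis \cite{Batakis}, among others. A natural class with no self-similarity is that of AD-regular sets. A compact set $E$ with more than one point is $(s,C_0)$-AD regular if
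$$C_0^{-1}r^s\leq \HH^s(E\cap B(x,r))\leq C_0r^s\quad\text{whenever $x\in E$ and $0<r\leq\diam E$.}$$
Azzam \cite{Azzam} proved the dimension drop for such boundaries when $n<s<n+1$. He also proved it for uniformly non-flat ones when $s\leq n$ is close to $n$; see \cite{CT} and \cite{Pathak} for quantitative versions. On the other hand, David, Jeznach, and Julia \cite{DJJ} built planar AD-regular sets with no dimension drop, and Cai, Jeznach, and Tolsa \cite{CJT-circle} obtained examples for every $s\in(0,1)$.

The purpose of this note is to give a simpler proof of the two theorems below, which concern flat sets. Both are due to Tolsa \cite{Tolsa}.

\begin{theorem}\label{thm1}
Let $n\geq1$ and $n-\frac12\leq s<n$. If an $(s,C_0)$-AD regular compact set $E$ lies in a hyperplane of $\R^{n+1}$, then the harmonic measure of $\R^{n+1}\setminus E$ satisfies
$$\dim\omega\leq s-\kappa,\qquad\text{where }\kappa=\kappa(n,s,C_0)>0.$$
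\end{theorem}

\begin{theorem}\label{thm2}
There is $\ve=\ve(n,C_0)>0$ such that Theorem \ref{thm1} remains true for $n-\frac12-\ve\leq s<n$.
\end{theorem}

We also recover the extension to $C^1$ manifolds from \cite{Tolsa} (Theorem \ref{thmC1}). For $n=1$ the threshold is now known to be sharp: for each $s\in(0,\frac12)$ there is an $s$-AD regular subset of the line with $\dim\omega=s$ \cite{CJT-flat}.

We keep two ideas from earlier work. The first is that it suffices to find, inside each ball, two balls of comparable size where $\omega$ has very different densities. This goes back to \cite{Bourgain}, and it is used in \cite{Batakis,Azzam,Tolsa,CT}. The second, taken from \cite{Tolsa}, is to look for these balls near a point where $E$ touches a hole in the hyperplane. At that point \cite{Tolsa} estimates harmonic measure through a chain of auxiliary domains. This uses the theory of uniform domains with the capacity density condition, a conformal map, the Kelvin transform, a reduction to the plane, and a further argument for $s\leq n-\frac12$.

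We work instead with the Green function $g$, and need none of these tools. Let $t$ be the coordinate normal to the hyperplane. If the density of $\omega$ is roughly constant, then, after normalization, $g$ is bounded near the touching point and $g\gtrsim|t|^{s-n+1}$ over a long range of scales. Near that point $E$ is almost contained in a half-hyperplane. But $|t|^{1/2}$ has no harmonic majorant in the complement of a half-hyperplane, as one application of the maximum principle shows (Lemma \ref{lem-barrier}). Beyond Harnack's inequality and the maximum principle, we quote only the basic properties of the equilibrium measure and the existence of dyadic cubes.

\section{Preliminaries}

Throughout, $E\subset\R^{n+1}$ is an $(s,C_0)$-AD regular compact set with $n-\frac34\leq s<n$, and $\mu=\HH^s|_E$. The set $\Omega=\R^{n+1}\setminus E$ is connected, since $\HH^n(E)=0$. The constants implicit in $\lesssim$ and $\approx$ depend only on $n$ and $C_0$, and not on $s$. Balls are open, and $\lambda B$ is the ball with the same center as $B$ and $\lambda$ times its radius. We write points as $X=(X_1,w,t)\in\R\times\R^{n-1}\times\R$, where $w$ is absent if $n=1$.

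\subsection{The Green function}

Let $\EE(\rho)=\log\frac1\rho$ if $n=1$, and $\EE(\rho)=\rho^{1-n}/(n-1)$ if $n\geq2$. In both cases $\EE'(\rho)=-\rho^{-n}$. Since $s>n-1$, the measure $\mu$ has finite energy for this kernel. So it vanishes on polar sets, and $E$ is not polar.

From now on $\omega$ is the equilibrium probability measure of $E$. We use two classical facts about it (see \cite[Chapters II and IV]{Landkof}, and \cite[Chapters 3 and 4]{Ransford} for the plane). First, $\omega$ is harmonic measure with pole at infinity: it is a multiple of the average of $\omega^p$ over a large sphere enclosing $E$. In particular, it has the same null sets as each $\omega^p$. Second, by Frostman's theorem there is a constant $V$ such that
$$g(Y)=V-\int\EE(|Y-\zeta|)\,d\omega(\zeta)$$
is nonnegative in $\R^{n+1}$ and vanishes on $E$ outside a polar set. Thus $g=0$ $\mu$-a.e., while in $\Omega$ the function $g$ is harmonic and positive.

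The next two lemmas are versions of the familiar comparison between the Green function and harmonic measure (cf.\ \cite[Lemma 4.8]{JK}). Here they have direct proofs.

\begin{lemma}\label{lem-upper}
If $B=B(x,r)$, with $x\in E$ and $r\leq\frac12\diam E$, then $g\lesssim r^{1-n}\omega(B)$ in $\frac12B$. In particular, $\omega(B)>0$.
\end{lemma}

\begin{proof}
For $Y\in B$, put
$$U(Y)=\int_B\big(\EE(|Y-\zeta|)-\EE(2r)\big)\,d\omega(\zeta)
=\int_B\int_{|Y-\zeta|}^{2r}\frac{d\rho}{\rho^n}\,d\omega(\zeta)\geq0.$$
The function $F=g+U$ is a constant minus the potential of $\omega|_{E\setminus B}$, so it is harmonic in $B$. Also, $F\geq g\geq0$, and $F=U$ $\mu$-a.e.\ in $B$. By Harnack's inequality and Fubini's theorem,
\begin{equation}\label{eqF}
\sup_{\frac12B}F\lesssim\frac1{r^s}\int_{\frac12B}U\,d\mu
\leq\frac1{r^s}\int_B\int_0^{2r}\frac{\mu(B(\zeta,\rho))}{\rho^n}\,d\rho\,d\omega(\zeta)
\lesssim r^{1-n}\omega(B).
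\end{equation}
Since $g\leq F$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-lower}
Suppose that $E\subset\{t=0\}$. Let $X\in\Omega$, let $\xi$ be a point of $E$ nearest to $X$, and let $d=|X-\xi|$. Then
\begin{equation}\label{eqlower}
g(X)\gtrsim d^{1-n}\omega(B(\xi,d)).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume that $X$ has $t\geq0$. Let $Y=X+\frac d2e_{n+1}$. Since $g$ is positive and harmonic in $B(X,d)$, Harnack's inequality and the interior gradient estimate give $|\nabla g(Y)|\lesssim g(X)/d$. On the other hand,
$$\partial_tg(Y)=\int\frac{t+d/2}{|Y-\zeta|^{n+1}}\,d\omega(\zeta)\geq\frac{d/2}{(3d)^{n+1}}\,\omega(B(\xi,d)).\qedhere$$
\end{proof}

\subsection{The Main Lemma}

For a ball $B$ of radius $r$ centered in $E$, write $\Theta(B)=\omega(B)/r^s$. Set $M=4^{n+2}C_0^2$. Given $\delta\in(0,1)$, we call $B$ \emph{$\delta$-even} if
$$\Theta(B')\leq M\,\Theta(B'')$$
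for all balls $B',B''\subset B$ that are centered in $E$ and have radii at least $\delta r$. The next lemma is a form of the criterion of Bourgain, Batakis, and Azzam. We include a proof, which follows their method.

\begin{lemma}\label{lem-dim}
Suppose that no sufficiently small ball centered in $E$ is $\delta$-even. Then $\dim\omega\leq s-\kappa$, where $\kappa=\kappa(n,s,C_0,\delta)>0$.
\end{lemma}

\begin{proof}
Let $\tau=\delta/24$. By \cite[Theorem 2.1]{KRS}, there are finite Borel partitions $\DD_k$ of $E$, each refining the previous one, such that every $Q\in\DD_k$ has a point $x_Q$ with
$$E\cap B(x_Q,\tau^k/3)\subset Q\subset B(x_Q,2\tau^k).$$
We consider only large $k$, so that $\mu(Q)\approx\tau^{ks}$ and $\omega(Q)>0$. Fix $Q\in\DD_k$. For its children $P\in\DD_{k+1}$, put $p_P=\omega(P)/\omega(Q)$ and $q_P=\mu(P)/\mu(Q)\approx\tau^s$.

We claim that $p_P/q_P\notin[\frac14,4]$ for some child $P$. Suppose not, and let $r=\tau^k/3$. The children have diameter at most $\delta r/2$. Let $B'\subset B(x_Q,r)$ be a ball centered in $E$ with radius at least $\delta r$. The children that meet $\frac12B'$ lie in $B'$, and those that meet $B'$ lie in $2B'$. Since $E\cap B'\subset Q$, we get
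$$\tfrac14\,\mu(\tfrac12B')\leq\frac{\mu(Q)}{\omega(Q)}\,\omega(B')\leq4\,\mu(2B').$$
So the densities of any two such balls differ by a factor of at most $4^{s+2}C_0^2\leq M$. Then $B(x_Q,r)$ is $\delta$-even, contrary to the hypothesis.

The child given by the claim satisfies $(\sqrt{p_P}-\sqrt{q_P})^2\geq q_P/4$. Hence, for some small $c=c(n,C_0)>0$,
$$\sum_P\sqrt{p_Pq_P}=1-\frac12\sum_P(\sqrt{p_P}-\sqrt{q_P})^2\leq1-c\tau^s=:\tau^\kappa.$$
Let $H_k$ be the union of the cubes $Q\in\DD_k$ with $\omega(Q)>\mu(Q)$. Iterating the last inequality, we obtain
$$\mu(H_k)+\omega(E\setminus H_k)\leq\sum_{Q\in\DD_k}\sqrt{\omega(Q)\mu(Q)}=O(\tau^{\kappa k})\quad\text{as }k\to\infty.$$
By the Borel--Cantelli lemma, $\omega$ is carried by $\bigcup_j\bigcap_{k\geq j}H_k$. Moreover, $H_k$ consists of $O(\tau^{-(s-\kappa)k})$ cubes of diameter at most $4\tau^k$. So each set $\bigcap_{k\geq j}H_k$ has dimension at most $s-\kappa$.
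\end{proof}

Theorems \ref{thm1} and \ref{thm2} are thus reduced to the following statement.

\begin{mlemma}\label{mainlemma}
There is $\ve=\ve(n,C_0)\in(0,\frac14]$ such that, for each $s\in[n-\frac12-\ve,n)$, there is $\delta=\delta(n,s,C_0)\in(0,1)$ with the following property. If $E$ lies in a hyperplane, then no ball $B(x,r)$ with $x\in E$ and $r\leq\frac12\diam E$ is $\delta$-even.
\end{mlemma}

\section{The argument for subsets of a hyperplane}\label{sec-flat}

\subsection{An auxiliary lemma}

Consider the half-hyperplane $S=\{X_1\leq0,\ t=0\}$. The next lemma is a quantitative way of saying that $|t|^{1/2}$ has no harmonic majorant in $\R^{n+1}\setminus S$. Its proof is an instance of the classical Phragm\'en--Lindel\"of method.

\begin{lemma}\label{lem-barrier}
For each $A\geq1$ there is a compact set $K\subset\R^{n+1}\setminus S$, containing $e_1$, with the following property. If $u$ is harmonic in a neighborhood of $K$ and $u\geq|t|^{1/2}$ on $K$, then $u(e_1)\geq A-3$.
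\end{lemma}

\begin{proof}
Choose $\theta\in(0,\pi)$ so close to $\pi$ that
$$A\cos(\theta/2)\leq(\sin\theta)^{1/2}.$$
This is possible because at $\theta=\pi$ the left side vanishes to order $1$, and the right side only to order $\frac12$. Next choose $\gamma>\frac12$ with $\gamma\theta<\frac\pi2$, and then $\Lambda>1$ with $A\Lambda^{1/2}\leq\Lambda^\gamma\cos(\gamma\theta)$. Writing $z=X_1+it$, define
$$K=\big\{A^{-2}\leq|z|\leq\Lambda,\ \ |\arg z|\leq\theta,\ \ |w|^2\leq nA\Lambda^{5/2}\big\},
\qquad h=1+\frac{|w|^2-(n-1)t^2}{n\Lambda^2}.$$
The polynomial $h$ is harmonic, and $h\geq|w|^2/(n\Lambda^2)$ on $K$. So the four functions $u$, $1$, $\re z^\gamma$, $h$ are harmonic near $K$ and nonnegative on $K$. At each point of $\partial K$, one of them dominates $A\re z^{1/2}$:
$$A\re z^{1/2}\leq
\begin{cases}
|t|^{1/2}\leq u&\text{if }|\arg z|=\theta,\\
1&\text{if }|z|=A^{-2},\\
\re z^\gamma&\text{if }|z|=\Lambda,\\
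h&\text{if }|w|^2=nA\Lambda^{5/2}.
\end{cases}$$
By the maximum principle, $A\re z^{1/2}\leq u+1+\re z^\gamma+h$ on $K$. At $e_1$ this reads $A\leq u(e_1)+3$.
\end{proof}

\subsection{Proof of the Main Lemma}\label{sec-proof}

Let $A=A(n,C_0)$ be a constant to be specified at the end, and let $K$ be the set given by Lemma \ref{lem-barrier}. Fix $T>1$ with $K\subset B(0,T)$, and $\ve\in(0,\frac14]$ with $(2T)^\ve\leq2$. Let $s\in[n-\frac12-\ve,n)$, and let $L$ be a hyperplane containing $E$. Suppose that $B=B(x,r)$ is $\delta$-even, where $x\in E$ and $r\leq\frac12\diam E$. We will reach a contradiction if $\delta$ is small in terms of $n,s,C_0$.

\smallskip
\emph{Step 1: a touching point.} There are $\eta=\eta(n,s,C_0)>0$ and $a\in L\cap\frac18B$ such that
$$R:=\dist(a,E)\geq\eta r.$$
Indeed, for small $\eta$ the disc $L\cap\frac18B$ contains $\gtrsim\eta^{-n}$ points at mutual distances at least $4\eta r$. If all of them are within $\eta r$ of $E$, then $B$ contains $\gtrsim\eta^{-n}$ disjoint balls of radius $\eta r$ centered in $E$. Comparing $\mu$-measures gives $\eta^{s-n}\lesssim1$, which fails for small $\eta$ because $s<n$. Let $y$ be a point of $E$ nearest to $a$. Then $|y-x|\leq2|a-x|<r/4$.

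Similarities preserve $(s,C_0)$-AD regularity, equilibrium measures, and $\delta$-evenness. So we may assume that
$$r=1/\delta,\qquad L=\{t=0\},\qquad y=0,\qquad a=Re_1.$$
Then $E\subset L\setminus B(Re_1,R)$, with $R\geq\eta/\delta$. The compact set $K\cap L$ lies in $\{X_1>0\}$, so it lies in $B(Re_1,R)$ once $R$ is large. Hence, for small $\delta$,
\begin{equation}\label{eqK}
K\subset\Omega\qquad\text{and}\qquad B(0,5T)\subset\tfrac12B.
\end{equation}

\smallskip
\emph{Step 2: comparison with the barrier.} Let $B_0=B(y,3)$. Since $e_1\in\frac12B_0$, Lemma \ref{lem-upper} gives
\begin{equation}\label{eqC1}
g(e_1)\leq C_1\Theta(B_0).
\end{equation}
Now take $X\in K$ with $|t|\geq2$, and let $\xi$ and $d$ be as in Lemma \ref{lem-lower}. Then
\begin{equation}\label{eqd}
1\leq|t|/2\leq d\leq2T.
\end{equation}
So $B(\xi,d)$ and $B_0$ both lie in $B(0,5T)\subset B$ and have radii at least $1=\delta r$. By \eqref{eqlower}, the evenness of $B$, and the choice of $\ve$,
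$$g(X)\gtrsim d^{s-n+1}\,\Theta(B(\xi,d))\geq M^{-1}d^{\frac12-\ve}\,\Theta(B_0)\geq(2M)^{-1}d^{\frac12}\,\Theta(B_0).$$
Therefore $|t|^{1/2}\Theta(B_0)\leq C_2\,g(X)$. The constants $C_1$ and $C_2$ depend only on $n$ and $C_0$, and in particular not on $A$.

It follows that $u=2+C_2\,g/\Theta(B_0)$ satisfies $u\geq|t|^{1/2}$ on all of $K$, the inequality being trivial where $|t|<2$. By \eqref{eqK}, $u$ is harmonic near $K$. So Lemma \ref{lem-barrier} and \eqref{eqC1} yield
$$A-3\leq u(e_1)\leq2+C_1C_2.$$
With $A=C_1C_2+6$ this is a contradiction. The Main Lemma is proved, and with it Theorems \ref{thm1} and \ref{thm2}.\qed

\section{Extension to subsets of $C^1$ manifolds}

The set $K$ lies at a positive distance from $S$, so the argument tolerates small deviations from flatness. This gives the remaining results of \cite{Tolsa} without passing to limits of sets.

\begin{theorem}\label{thmC1}
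There is $\ve=\ve(n,C_0)>0$ such that the following holds for $n-\frac12-\ve\leq s<n$. If an $(s,C_0)$-AD regular compact set $E$ lies in an $n$-dimensional $C^1$ submanifold of $\R^{n+1}$, then $\dim\omega\leq s-\kappa$, where $\kappa=\kappa(n,s,C_0)>0$.
\end{theorem}

\begin{proof}
Let $\delta=\delta(n,s,C_0)$ be small. Since $E$ is compact, every sufficiently small ball $B=B(x,r)$ with $x\in E$ has the property that $E\cap B$ lies within $\delta^2r$ of the tangent hyperplane $L$ at $x$. By Lemma \ref{lem-dim}, it suffices to show that such a ball is not $\delta$-even. Suppose that it is. We follow Subsection \ref{sec-proof}, where Step 2 used only \eqref{eqK}, \eqref{eqC1}, and the estimates \eqref{eqd} and \eqref{eqlower} for $X\in K$ with $|t|\geq2$. We check these four facts.

The choice of $a$, $R$, $y$ in Step 1 required only that $x\in L$, so we make it in the same way. Normalize so that $r=1/\delta$, $L=\{t=0\}$, the projection of $y$ onto $L$ is the origin, and $a=R'e_1$ with $R'\geq0$. Then
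$$E\cap B\subset\{|t|\leq\delta\},\qquad|y|\leq\delta,\qquad|x|<r/4,\qquad R_\delta:=\eta/\delta-\delta\leq R'\leq R.$$
So $E\cap B$ does not meet the open set $B(R_\delta e_1,R_\delta)\cup\{|t|>\delta\}$. As $\delta$ decreases to $0$, these open sets increase to $\R^{n+1}\setminus S$, so they eventually contain $K$. Hence \eqref{eqK} holds for small $\delta$. So does \eqref{eqC1}, since we still have $e_1\in\frac12B_0$.

Let $X\in K$ with $|t|\geq2$, say $t\geq2$, and let $\xi$, $d$, and $Y=X+\frac d2e_{n+1}$ be as in Lemma \ref{lem-lower} and its proof. We have $d\leq|X-y|\leq2T$. So $\xi\in B$, and then $d\geq t-\delta$. This gives \eqref{eqd}.

To prove \eqref{eqlower}, write $g=F-U$ in $B$, as in the proof of Lemma \ref{lem-upper}. Since $Y_{n+1}-\zeta_{n+1}\geq d/2$ for all $\zeta\in E\cap B$,
$$-\partial_tU(Y)=\int_B\frac{Y_{n+1}-\zeta_{n+1}}{|Y-\zeta|^{n+1}}\,d\omega(\zeta)\gtrsim\frac{\omega(B(\xi,d))}{d^n}.$$
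The function $F$ is nonnegative and harmonic in $B$, and $Y\in\frac12B$. So the gradient estimate, \eqref{eqF}, and the evenness of $B$ give
$$|\nabla F(Y)|\lesssim\frac{\omega(B)}{r^n}\leq M\Big(\frac dr\Big)^{n-s}\,\frac{\omega(B(\xi,d))}{d^n}\leq M(2T\delta)^{n-s}\,\frac{\omega(B(\xi,d))}{d^n}.$$
For small $\delta$, this is at most half of $-\partial_tU(Y)$. Thus
$$g(X)\gtrsim d\,\partial_tg(Y)\gtrsim d^{1-n}\omega(B(\xi,d)),$$
with constants depending only on $n$. This is \eqref{eqlower}, and Step 2 now gives the desired contradiction.
\end{proof}

\end{document}
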